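\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal E}

\title{Non-wandering points for autonomous/periodic\\ parabolic equations on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the scalar equation
\[
u_t=u_{xx}+f(t,u,u_x),\quad t>0,\ x\in\R,
\]
with $f\in C^2$ autonomous or $T$-periodic in $t$. Shen, Wang and Zhou showed that on a fixed circle, in the presence of a compact global attractor, the non-wandering points are fixed points and rotating waves. We remove both the circle and the attractor. If an almost periodic, or merely uniformly recurrent, function of $x$ is non-wandering in $W^{1,\infty}(\R)$, even modulo translations, then it is periodic in $x$ and the period map acts on it by a translation. When $f$ is even in $u_x$, we treat all translation-invariant probability laws on uniformly bounded solutions, with the weak topology: there is a strict Lyapunov function, and every non-wandering law is carried by solutions periodic in both $x$ and $t$. An explicit autonomous equation shows that this second result is false without the symmetry.
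\end{abstract}

\section{Introduction}

A point of a dynamical system is non-wandering if some orbits starting arbitrarily close to it come back arbitrarily close to it. The non-wandering set contains every limit set and carries every invariant measure. It can be much larger, because the returning orbits need not be the orbit of the point itself. A description of this set is therefore stronger the more perturbations it allows.

We seek such a description for the equation
\begin{equation}\label{eq}
u_t=u_{xx}+f(t,u,u_x),\quad t>0,\ x\in\R,
\end{equation}
where $f=f(t,u,p)\in C^2(\R^3)$ is independent of $t$ or $T$-periodic in $t$. We write $P$ for the time-$T$ map and $\sigma_au=u(\cdot+a)$. In part of the paper we assume the reflection symmetry
\begin{equation}\label{even}
f(t,u,-p)=f(t,u,p).
\end{equation}
We call $u_0$ a \emph{wave train} if it is periodic in $x$ (constants included) and $Pu_0=\sigma_ru_0$ for some $r$. A wave train is \emph{standing} if $Pu_0=u_0$.

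If a spatial period is fixed in advance, \eqref{eq} becomes an equation on a circle. There, limit sets consist of wave trains, by Angenent and Fiedler \cite{AF}, Massatt \cite{Mas} and Matano \cite{Mat} in the autonomous case, and by Sandstede and Fiedler \cite{SF} in the periodic case. Under \eqref{even} the waves are standing (Chen and Matano \cite{CM}). Shen, Wang and Zhou \cite[Theorems 3.1 and 4.1]{SWZ} extended these conclusions to all non-wandering points, assuming a compact global attractor. Su and Zhou \cite{SZ} then obtained the Morse--Smale property under a hyperbolicity assumption. For $f=f(x,u,u_x)$ on the circle, Joly and Raugel \cite{JR} described the generic non-wandering set, and Cheng, Zhang and Zhou \cite{CZZ} embedded each component of the Birkhoff center in the plane. For time-periodic equations on an interval, Chen and Pol\'a\v cik \cite{CP} determined the chain recurrent set.

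On the line, bounded orbits need not be precompact in the uniform norm, and zero numbers are infinite. For gradient equations an energy method is available (Gallay and Slijep\v cevi\'c \cite{GS}). For general equations, Slijep\v cevi\'c \cite{Sl} lifted the zero number to translation-invariant measures, and studied the measures invariant in both space and time under a finiteness assumption on the density of zeros. We know of no description of non-wandering points for time-periodic equations on the line.

Our results are as follows.
\begin{itemize}
\item (see {\bf Theorem \ref{thm1}}) \emph{Let $u_0\in W^{1,\infty}(\R)$ be uniformly recurrent in $x$, for instance almost periodic. If $u_0$ is non-wandering modulo translations, then it is a wave train, and a standing one under \eqref{even}. No attractor, growth condition or global existence is assumed.}

\item (see {\bf Theorem \ref{thm2}}) \emph{Assume \eqref{even}. On the translation-invariant laws of solutions with a given bound, with the weak topology, $P$ has a continuous strict Lyapunov function. A law is non-wandering if and only if it is carried by standing wave trains.}

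\item (see {\bf Theorem A}) \emph{Without \eqref{even} the last statement is false, even for a smooth dissipative autonomous equation and the Dirac mass at a constant.}
\end{itemize}

The first result contains both main theorems of \cite{SWZ}, and spatial periodicity is now a conclusion. For example, $\sin x+\sin\sqrt2x$ is never non-wandering, whatever $f$ is. The second covers random initial data and allows perturbations that are large on sets of small density. On circles it gives a form of the symmetric case of \cite{SWZ} that is uniform in the length of the circle (Corollary \ref{cor}).

We use the density of zeros from \cite{Sl} and the idea of ordering iterates by their maxima from \cite{SWZ}. The main obstacle is that the density of zeros is discontinuous: a small perturbation can hide many zeros where two solutions nearly coincide. For Theorem \ref{thm2} we overcome it by counting intersections with a dense family of time-periodic solutions. The construction of this family is the main step.

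Section 2 collects the tools. Sections 3 and 4 treat the general and the symmetric case. Section 5 discusses the hypotheses and what remains open, and the Appendix contains the counterexample.

\section{Preliminaries}

We fix the phase space, recall the zero number and its density, and prove two estimates needed in Section 4. Standard parabolic estimates and maximum principles can be found in \cite{Lie}.

\subsection{Solutions on the line}

Let $X=W^{1,\infty}(\R)$, with norm $\|u\|=\|u\|_\infty+\|u_x\|_\infty$. Each $u_0\in X$ determines a maximal solution $u(t)=u(t,\cdot\,;u_0)$ of \eqref{eq}, bounded in $X$ on compact time intervals, continuous for $t\ge0$ and classical for $t>0$. If it exists on $[0,\tau]$, so do the solutions with nearby data, and they depend continuously on the data in $X$, uniformly on $[0,\tau]$.

The \emph{local topology} is that of uniform convergence on compact sets. If $\|u(t)\|\le M$ on $[0,\tau]$, then $u_x,u_{xx},u_t$ satisfy uniform H\"older bounds for $t\ge\epsilon>0$. The data with this property form a compact set in the local topology. Local convergence of such data implies locally uniform convergence of $u,u_x,u_{xx}$ for $t>0$.

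The \emph{hull} $H(u_0)$ is the closure of $\{\sigma_au_0:a\in\R\}$ in the local topology. We call $u_0$ \emph{uniformly recurrent} if $H(u_0)$ is minimal under translations. Periodic, almost periodic and almost automorphic elements of $X$ have this property.

\subsection{Zero number function for linear parabolic equations on $\R$}

Consider classical solutions, on an open time interval, of
\begin{equation}\label{lin}
v_t=v_{xx}+a(t,x)v_x+b(t,x)v,\quad x\in\R,\qquad |v|\le Ce^{C|x|}.
\end{equation}
The coefficients are bounded and continuous, and may vary from one solution to another. All differences of solutions of \eqref{eq} used below are of this kind. Let $Z_J(g)$ be the number of zeros of $g$ in $J$. A \emph{multiple zero} is a point where $v=v_x=0$. The next lemma is due to Angenent \cite{An}; see Chen \cite{Ch} for coefficients that are only bounded.

\begin{lem}\label{zero}
Let $v\not\equiv0$ solve \eqref{lin}.
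\begin{itemize}
\item[\rm(a)] For every $t$, the zeros of $v(t,\cdot)$ are isolated.
\item[\rm(b)] Let $\gamma_1<\gamma_2$ be continuous on $[s,t]$, with $v\ne0$ on their graphs. Let $Z(\tau)$ be the number of zeros between them at time $\tau$, and $D$ the number of multiple zeros between them at times in $(s,t)$. Then $Z(t)+D\le Z(s)<\infty$. If $v$ is periodic in $x$, the same holds for the zeros in one period.
\end{itemize}
\end{lem}

In particular, the multiple zeros form a discrete set.

\begin{lem}\label{robust}
Let $v_n$ and $v\not\equiv0$ solve \eqref{lin}, with $(v_n,\partial_xv_n)\to(v,v_x)$ locally uniformly.
\begin{itemize}
\item[\rm(a)] For each $t$ and each bounded $J$, $\limsup_n Z_J(v_n(t))<\infty$.
\item[\rm(b)] Each neighborhood of a multiple zero of $v$ contains a multiple zero of $v_n$ for large $n$.
\end{itemize}
\end{lem}

\begin{proof}
Surround $\{t\}\times J$, or the multiple zero, by a rectangle $[s_1,s_2]\times J'$ such that $v\neq0$ on its lateral sides and $v(s_1),v(s_2)$ have only simple zeros in $J'$. For large $n$ we have $Z_{J'}(v_n(s_i))=Z_{J'}(v(s_i))$, and (a) follows. In case (b) the rectangle can be arbitrarily small, and the two numbers differ. If $v_n$ had no multiple zero in it, they would be equal by the implicit function theorem.
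\end{proof}

\subsection{Density of zeros}

Let $V$ be a random solution of \eqref{lin} with $V,V_x$ bounded. Assume that it is \emph{stationary}, meaning that its law is invariant under all $\sigma_a$. Put
\[
z(V(t))=\E\,Z_{[0,1)}(V(t))\in[0,\infty].
\]
Here and in the next lemma, samples $V\equiv0$ are counted as having no zeros. By Fubini's theorem, for almost every $t$ the zeros of $V(t)$ are almost surely simple. The following is a version of the balance law of \cite{Sl}.

\begin{lem}\label{density}
If $s<t$, then $z(V(t))\le z(V(s))$. If both sides are equal and finite, then almost surely $V$ has no multiple zero in $(s,t)\times\R$.
\end{lem}

\begin{proof}
Let $v$ be a sample with $v(t,x)\ne0$. There is a continuous $\gamma:[s,t]\to\R$ with $\gamma(t)=x$ on whose graph $v\ne0$. Otherwise the diffusion with drift $a$, run backward from $(t,x)$, would hit the zero set within $[s,t]$, and the Feynman--Kac formula stopped there would give $v(t,x)=0$.

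Thus $\{V\not\equiv0\}$ is the union of the events $A_N$, $N\in\N$, that $V\ne0$ on some such graph contained in $|x|<N$. By Poincar\'e recurrence, almost every sample in $A_N$ has $\sigma_nV\in A_N$ for infinitely many $n\in\N$. For these $n>2N$, Lemma \ref{zero}(b) gives
\[
Z_{[N,n-N)}(V(t))+D_{[N,n-N)}\le Z_{[-N,n+N)}(V(s)),
\]
where $D_J$ counts the multiple zeros in $(s,t)\times J$. Divide by $n$, apply the ergodic theorem and take expectations. This yields $z(V(t))+\E D_{[0,1)}\le z(V(s))$.
\end{proof}

We shall pass from almost every sample to every sample as follows. Suppose that $v$ depends continuously on a random parameter. By Lemma \ref{robust}(b), the parameters for which $v\not\equiv0$ has a multiple zero in a given open strip form an open set. If this set is null, it does not meet the support of the law of the parameter.

\subsection{Two estimates}

Let $w\ge0$ be $T$-periodic in $t$ and solve $w_t=w_{xx}+aw_x+bw+F$ for $|x-x_0|<1$. Harnack's inequality, periodicity and the interior gradient estimate give
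\begin{equation}\label{harnack}
w(t,x)+|w_x(t,x)|\le C\big(w(t',x')+\sup|F|\big)
\end{equation}
for all $t,t'$ and all $x,x'\in[x_0-\frac12,x_0+\frac12]$. The constant $C>1$ depends only on $T$ and on bounds for $a,b$. For $j\in\Z$ write $|g|_j=\sup\{|g(t,x)|:t\in\R,\ |x-j|\le1\}$.

\begin{lem}\label{osc}
Let $\rho$ be a $T$-periodic solution of $\rho_t=\rho_{xx}+a\rho_x+F$ for $j_0-1\le x\le j_1+1$. Suppose that $\rho(\cdot,x)$ has a zero for every such $x$. Then
\[
\sum_{j=j_0}^{j_1}|\rho|_j\le C\Big(\sup|\rho|+\sum_{j=j_0}^{j_1}|F|_j\Big),
\]
where $C$ depends only on $T$ and $\sup|a|$.
\end{lem}

\begin{proof}
Let $j_0<j<j_1$, $|x-j|\le1$ and $S=\max(|\rho|_{j-1},|\rho|_{j+1})$. Apply \eqref{harnack} at $x$ to $S\pm\rho$, which equals $S$ at some time. With $\theta=1-1/C$ we get
\[
|\rho|_j\le\theta\max(|\rho|_{j-1},|\rho|_{j+1})+|F|_{j-1}+|F|_{j+1}.
\]
Iterating $d=\min(j-j_0,j_1-j)$ times gives
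$|\rho|_j\le\theta^d\sup|\rho|+\sum_{k=1}^d\theta^{k-1}\sum_{|i-j|\le k}|F|_i$. Now sum over $j$.
\end{proof}

The second estimate is a special case of results of Ghisi and Gobbino \cite{GG}.

\begin{lem}\label{root}
If $g\in C^2([0,1])$ and $|g'|,|g''|\le A$, then $\int_{\{g>0\}}(|g'|/\sqrt g)^{3/2}dx\le C(A)$.
\end{lem}

\begin{proof}
On $\{g>0\}$ put $w=g'/\sqrt g$ and $H=g'(1+w^2)^{-1/4}$. Then $|H|\le\min(A,A^{1/2}g^{1/4})$, and differentiation gives $H'\ge\frac14w^4(1+w^2)^{-5/4}-A$. Integrate over the components of $\{g>0\}$. At every endpoint other than $0$ and $1$, $H$ tends to zero.
\end{proof}

\section{The general case}

In this section $f$ is any $C^2$ function that is $T$-periodic in $t$.

\begin{defn}
A point $u_0\in X$ is \emph{non-wandering for $P$} (modulo translations) if $Pu_0$ is defined and there are $u_n\in X$, integers $k_n\ge1$ and $a_n\in\R$ with $u_n\to u_0$ and $\sigma_{a_n}P^{k_n}u_n\to u_0$ in $X$. If $f$ is autonomous, $u_0$ is \emph{non-wandering for the semiflow} if $u_n\to u_0$ and $\sigma_{a_n}u(t_n,\cdot\,;u_n)\to u_0$ in $X$ for some $u_n$, $a_n$ and $t_n\to\infty$.
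\end{defn}

The non-wandering points of \cite{SWZ} satisfy this definition, with $a_n=0$ and with $u_0$ and all $u_n$ of period $2\pi$.

\begin{thm}\label{thm1}
Let $u_0\in X$ be uniformly recurrent.
\begin{itemize}
\item[\rm(i)] If $u_0$ is non-wandering for $P$, then it is a wave train. Under \eqref{even}, $Pu_0=u_0$.
\item[\rm(ii)] If $f$ is autonomous and $u_0$ is non-wandering for the semiflow, then $u_0$ is periodic and $u(t,x;u_0)=u_0(x-ct)$ for some $c$. Under \eqref{even}, $u_0$ is an equilibrium.
\end{itemize}
\end{thm}

We treat both cases together in three lemmas. In case (i) put $T_n=T$ and $t_n=k_nT$. In case (ii) fix any $T>0$ less than the existence time of $u_0$, and put $k_n=\lceil t_n/T\rceil$ and $T_n=t_n/k_n$. In both cases $T_n\to T$, $f$ is $T_n$-periodic, and $t_n=k_nT_n$.

Let $u$ and $w_n$ be the solutions starting at $u_0$ and $u_n$. Choose $\tau\in(0,T/2)$ so that $u$ exists on $[0,T+2\tau]$. After discarding finitely many $n$, $w_n$ exists on $[0,t_n+T+2\tau]$ and
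\begin{equation}\label{close}
\|w_n(t)-u(t)\|+\|\sigma_{a_n}w_n(t_n+t)-u(t)\|\le\delta_n\quad(0\le t\le T+2\tau),\qquad\delta_n\to0.
\end{equation}
On the compact space $\prod_{n\ge0}H(u_n)$, consider the law of $(\sigma_yu_n)_{n\ge0}$ with $y$ uniform in $[0,R]$, and take a weak limit point as $R\to\infty$. It defines jointly stationary random solutions $U,W_1,W_2,\dots$. They satisfy \eqref{close} in place of $u,w_n$, because the norm is lower semicontinuous in the local topology. By minimality, the law of $U(0)$ has support $H(u_0)$.

\begin{lem}\label{simple}
Let $j\in\{0,1\}$ and $a\in\R$. On $(0,\tau)\times\R$, the function $v(t)=\sigma_au(t+jT)-u(t)$ vanishes identically or has no multiple zero.
\end{lem}

\begin{proof}
Assume $v\not\equiv0$, and put
\[
V(t)=\sigma_aU(t+jT)-U(t),\qquad V_n(t)=\sigma_aW_n(t+jT_n)-W_n(t).
\]
The elements of $H(u_0)$ for which $V\equiv0$ form a closed invariant set not containing $u_0$. This set is empty, so $V$ ranges over a compact set of nontrivial solutions. By \eqref{close}, both $V_n(t)$ and $\sigma_{a_n}V_n(t_n+t)$ tend to $V(t)$ in $X$, uniformly in the sample and in $t\in(0,\tau)$.

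For fixed $t$, their numbers of zeros in $[0,1]$ are bounded for large $n$, uniformly in the sample. Otherwise a sequence of samples would converge to a nontrivial solution and contradict Lemma \ref{robust}(a). For almost every $t$, the zeros of $V(t)$ are almost surely simple, and by stationarity they almost surely avoid $0$ and $1$. For such $t$, bounded convergence gives
\[
\lim z(V_n(t))=\lim z(V_n(t_n+t))=z(V(t))<\infty.
\]
Take two such times $s<t$. Lemma \ref{density} gives $z(V_n(t_n+s))\le z(V_n(t))$, hence $z(V(s))\le z(V(t))$. By the same lemma, $V$ almost surely has no multiple zero in $(s,t)\times\R$. Since $u_0$ lies in the support of the law of $U(0)$, neither has $v$.
\end{proof}

\begin{lem}\label{periodic}
The function $u_0$ is periodic.
\end{lem}

\begin{proof}
Fix $t_0\in(0,\tau)$ and let $\Gamma(x)=(u,u_x)(t_0,x)$. If $\Gamma(x+a)=\Gamma(x)$ for some $x$ and some $a\neq0$, then $\sigma_au\equiv u$ by Lemma \ref{simple}, and we are done.

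Suppose that $\Gamma$ is injective, and choose $\Gamma(x_0)=(u_*,p_*)$ with $p_*\ne0$. On the segment $\Sigma=\{u_*\}\times\{|p-p_*|\le|p_*|/2\}$, the horizontal velocity of $\Gamma$ is $p$. Hence all crossings of $\Sigma$ are transversal and in the same direction. By the Jordan curve theorem, exactly as in the Poincar\'e--Bendixson theorem, successive crossing points are strictly monotone along $\Sigma$. But $\sigma_{x_n}u(t_0)\to u(t_0)$ in $C^1_{\rm loc}$ for some $x_n\to+\infty$. So there are crossings near $x_0+x_n$ that converge to $\Gamma(x_0)$, a contradiction.
\end{proof}

\begin{lem}\label{translate}
The function $u(T)$ is a translate of $u_0$.
\end{lem}

\begin{proof}
Suppose not. Let $\ell$ be a period of $u_0$ and fix $t_0\in(0,\tau)$. By Lemma \ref{simple}, each function $g_a=\sigma_au(t_0+T)-u(t_0)$ has only simple zeros. Their number $N$ in one period is therefore independent of $a$. Aligning the maximum points shows that
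\begin{equation}\label{maxdiffer}
\max u(t_0+T)\ne\max u(t_0).
\end{equation}
By compactness, there is $\delta>0$ such that every $C^1$ function within distance $\delta$ in $X$ of a translate of some $g_a$ has only simple zeros, of density $N/\ell$.

Let $S_n$ be the set of solutions with data in the support of the law of $W_n(0)$. It is compact and translation invariant, and each of its elements satisfies \eqref{close} with $u$ replaced by a translate. Thus, for large $n$ and all $w,w'\in S_n$, the difference $w'(t+T_n)-w(t)$ has zeros of density $N/\ell$ both at $t=t_0$ and at $t=t_0+t_n$. Apply Lemma \ref{density} with $w,w'$ independent copies of $W_n$, and pass to the support. We find that for all $w,w'\in S_n$ this difference has no multiple zero for $t_0<t<t_0+t_n$.

Consider the continuous function
\[
Q_n(t)=\max_{w\in S_n}w(t,0)=\max_{w\in S_n}\sup_xw(t,x).
\]
If $Q_n(t+T_n)=Q_n(t)$, the two maximizers produce a multiple zero at $(t,0)$. Hence $Q_n(t+T_n)-Q_n(t)$ does not change sign on $[t_0,t_0+t_n]$. Summing over $t=t_0+iT_n$, $0\le i<k_n$, gives
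\[
|Q_n(t_0+t_n)-Q_n(t_0)|\ge|Q_n(t_0+T_n)-Q_n(t_0)|.
\]
By \eqref{close} the left side tends to zero. By \eqref{maxdiffer} the right side has a positive limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{periodic} and \ref{translate} show that $u_0$ is a wave train, with $u(T)=\sigma_ru_0$. In particular $u$ is global. If $u_0$ is constant, all assertions follow. Otherwise let $\ell$ be its least period. In case (ii), $T$ is arbitrary, and $r=r(T)\in\R/\ell\Z$ is continuous and additive. Hence $r(T)=-cT$ for some $c$.

Assume \eqref{even}. For $\lambda\in\R$, the function $v=u(t,x)-u(t,2\lambda-x)$ solves \eqref{lin}. Choose integers $j_i\to\infty$ with $j_ir\to0$ modulo $\ell$, so that $v(\cdot+j_iT)\to v$. If $v\not\equiv0$ had a multiple zero, then by Lemma \ref{robust}(b) it would have multiple zeros at arbitrarily large times. This contradicts Lemma \ref{zero}(b). So every critical point of $u(t)$, $t>0$, is a center of symmetry of $u$ at all times. The critical set is therefore a fixed set $x_0+\frac\ell2\Z$, and $u_x$ keeps its sign on each complementary interval. The maximum points do not move, so $r\in\ell\Z$.
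\end{proof}

\section{The reflection symmetric case}

Fix $M>0$. Let $K$ be the set of $u_0\in X$ whose solutions are global and satisfy $\|u(t)\|\le M$ for all $t\geq 0$. In the local topology, $K$ is a compact metrizable space and $P:K\to K$ is continuous. Let $\M$ be the set of translation-invariant Borel probability measures on $K$, with the weak topology. It is compact, and $P$ acts on it continuously. A periodic $u_0\in K$ of any period is represented in $\M$ by the uniform law on its translates.

\begin{defn}
A law $\mu\in\M$ is \emph{non-wandering} if $\mu_n\to\mu$ and $P^{k_n}\mu_n\to\mu$ for some $\mu_n\in\M$ and $k_n\ge1$.
\end{defn}

\begin{thm}\label{thm2}
Assume \eqref{even}. There is a continuous affine function $\LL:\M\to\R$ such that $\LL(P\mu)\le\LL(\mu)$, with equality if and only if $\mu$-almost every $u_0$ is a standing wave train. Consequently, the non-wandering laws are exactly the laws carried by standing wave trains.
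\end{thm}

The proof needs five lemmas. We multiply $f$ by a smooth cutoff in $(u,p)$ that is even in $p$ and equals $1$ on $[-M,M]^2$. The solutions starting in $K$ are unchanged. From now on $f$ and its derivatives up to order two are bounded, and by \eqref{even}
\begin{equation}\label{fp}
|f_p(t,u,p)|\le C|p|.
\end{equation}
For a constant $m$, $Pm$ is given by the equation $\dot h=f(t,h,0)$. A bar denotes the mean over one period in $t$.

A \emph{profile with maximum $m$} is a $T$-periodic solution $\phi$ of \eqref{eq} on $\R^2$, even in $x$, with $\phi(0,0)=m$, of one of the following types:
\begin{itemize}
\item[(I)] $\phi$ has period $2L$ in $x$, and $\phi_x<0$ for $0<x<L$;
\item[(II)] $\phi_x<0$ for $x>0$, and $\phi\to-\infty$ as $x\to\infty$, uniformly in $t$;
\item[(III)] $\phi_x<0$ for $x>0$, and $\phi$ is bounded.
\end{itemize}
In type (III), $(\phi,\phi_x)\to(h(t),0)$ uniformly as $|x|\to\infty$, where $h$ is a homogeneous $T$-periodic solution. For all types,
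\begin{equation}\label{tip}
\phi_t(t,0)\le f(t,\phi(t,0),0),
\end{equation}
so $w=m+T\sup|f|-\phi$ is nonnegative. Applying \eqref{harnack} to $w$ gives $|\phi|\le Ce^{C|x|}$. Hence profiles with $m$ in a bounded set are precompact, together with $\phi_x,\phi_{xx},\phi_t$, for locally uniform convergence. Moreover, by \eqref{harnack} and the strong maximum principle, an even $T$-periodic solution that is nonincreasing for $x>0$ is homogeneous or of type (II) or (III).

\begin{lem}\label{exist}
If $Pm>m$, there is a profile with maximum $m$.
\end{lem}

\begin{proof}
We first seek $T$-periodic solutions of \eqref{eq} on $0\le x\le L$ with
\begin{equation}\label{bvp}
\phi_x(t,0)=0,\qquad\phi_x(t,L)=\beta,\qquad\phi(0,0)=m,
\end{equation}
where the constant $\beta$ is unknown. Given a $T$-periodic $\phi$ with $\phi,\phi_x$ continuous, let $F=f(t,\phi,\phi_x)$, and let $\langle F\rangle$ be its space-time mean. Let $y$ be the $T$-periodic solution of $y_t-y_{xx}=F-\langle F\rangle$ with zero Neumann data and $y(0,0)=m$. The solutions we seek are the fixed points of
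\[
\phi\longmapsto y-\tfrac12\langle F\rangle x^2 .
\]
Rescale $[0,L]$ to $[0,1]$. This map is then continuous in $(L,\phi)$ and, since $f$ is bounded, has precompact range for $L$ in any interval $[L_0,L_1]\subset(0,\infty)$. For such a family, the Leray--Schauder continuation theorem \cite{LS} gives a connected set of fixed points $(L,\phi)$ that meets both $L=L_0$ and $L=L_1$.

The function $\psi=-\phi_x$ solves
\begin{equation}\label{psi}
\psi_t=\psi_{xx}+f_p\psi_x+f_u\psi,
\end{equation}
with boundary values $0$ and $-\beta$. Fix $L_0$ so small that $\cos(x/L_0)$ is a positive strict supersolution of \eqref{psi} on $[0,L_0]$. Periodic solutions then obey the maximum principle at $L=L_0$. If $\beta\ge0$ there, then $\phi_x\ge0$. This reverses \eqref{tip} and gives $m\ge Pm$. So at $L=L_0$ we have $\beta<0$ and $\psi\ge0$.

Consider the closed set of fixed points with $\psi\ge0$. On it $\psi\not\equiv0$, because $Pm\ne m$. Hence $\psi>0$ for $0<x<L$ and $\psi_x(t,0)>0$, by the strong maximum principle and Hopf's lemma. If $\beta=0$ at some point of this set, reflection gives a profile of type (I). Otherwise the set is also relatively open, since convergence of fixed points implies convergence of $\phi_{xx}$ near $x=0$. It then contains the connected set above, and so contains a solution with $L=L_1$. Reflect this solution at $x=0$ and let $L_1\to\infty$. The bounds preceding the lemma apply and give a limit of type (II) or (III).
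\end{proof}

Our next aim is to show that type (III) can be avoided for a dense set of $m$.

\begin{lem}\label{nested}
Let $\phi_1,\phi_2$ be of type {\rm(III)}. For every $s\in\R$, the function $v^s=\phi_1-\sigma_s\phi_2$ vanishes identically or has no multiple zero.
\end{lem}

\begin{proof}
Call $s$ exceptional if $v^s(\cdot,x)$ has a zero for all large $x>0$. Note that $v^s(t,-x)=v^{-s}(t,x)$. If neither $s$ nor $-s$ is exceptional, then $v^s\ne0$ on lines $x=\text{const}$ arbitrarily far out on both sides. Lemma \ref{zero}(b) and periodicity in $t$ then exclude multiple zeros. By Lemma \ref{robust}(b), it suffices to show that at most one $s$ is exceptional.

If the limits of $\phi_1,\phi_2$ at infinity differ, no $s$ is exceptional. Suppose both equal $h$, and let $s$ be exceptional. The functions $y_i=\phi_i-h$ are positive solutions of \eqref{lin}. Put $y=\sigma_sy_2$ and $\rho^s=v^s/y=y_1/y-1$. For each large $x$, $y_1$ and $y$ agree at some time, so $\rho^s$ is bounded for large $x$ by \eqref{harnack}. So is $y_x/y$. If $a_1,b_1$ and $a_2,b_2$ are the usual mean value coefficients in the equations for $v^s$ and $y$, then
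\[
\rho^s_t=\rho^s_{xx}+\Big(a_1+2\frac{y_x}y\Big)\rho^s_x+c\rho^s,\qquad c=(a_1-a_2)\frac{y_x}y+b_1-b_2 .
\]
Here $c\to0$ as $x\to\infty$. Apply Lemma \ref{osc} with $F=c\rho^s$ and $j_0$ large, absorb the last sum, and let $j_1\to\infty$. We get $\sum_{j\ge j_0}|\rho^s|_j<\infty$.

If $s<s'$ were both exceptional, the product of
\[
\frac{y_2(0,x+s')}{y_2(0,x+s)}=\frac{1+\rho^s(0,x)}{1+\rho^{s'}(0,x)}
\]
over $x=i(s'-s)$, $i\in\N$, would have a positive limit. But it telescopes to zero.
\end{proof}

\begin{lem}\label{slope}
Let $\phi$ be of type {\rm(III)}. For $x\ge1$ put $\psi=-\phi_x$, $\eta=\psi_x/\psi$ and
$e(x)=\max_t(|\eta-\bar\eta|+\psi)$. Then $|\eta|\le C$ and $\int_3^\infty e\,dx\le C$, where $C$ depends only on $f$ and $\sup|\phi|$.
\end{lem}

\begin{proof}
By \eqref{psi} and \eqref{harnack}, $\eta$ is bounded, and the values of $\psi$ at all times on a unit interval in $x\ge1$ are comparable. In particular $\sum_{j\ge2}|\psi|_j\le C\int_0^\infty\psi(0,x)\,dx\le C$.

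Let $b=f_u(t,\phi,\phi_x)$, so that $|b_x|\le C\psi$. Let $b^*$ be its convolution in $x$ with a fixed mollifier supported in $[-1,1]$. For $x\ge2$ we have $|b-b^*|+|b^*_x|+|b^*_{xx}|\le C\psi$. The function
\[
\Lambda=\log\psi-\int_0^t\big(b^*-\overline{b^*}\big)\,dt'
\]
is $T$-periodic. By \eqref{psi} and \eqref{fp} it satisfies
\[
\Lambda_x=\eta+O(\psi),\qquad\Lambda_t=\Lambda_{xx}+\Lambda_x^2+\overline{b^*}(x)+O(\psi).
\]
For $s\in[0,T]$, the difference $\rho=\Lambda(t+s,x)-\Lambda(t,x)$ is bounded and has zero time mean. It solves $\rho_t=\rho_{xx}+a\rho_x+O(\psi)$ with $a$ bounded. Lemma \ref{osc} gives $\sum_{j\ge3}|\rho|_j\le C$, and the interior gradient estimate gives $\sum_{j\ge4}|\rho_x|_j\le C$. Averaging over $s$ yields $\sum_{j\ge4}|\Lambda_x-\overline{\Lambda_x}|_j\le C$.
\end{proof}

\begin{lem}\label{dense}
The maxima of profiles of types {\rm(I)} and {\rm(II)} are dense in $\{m:Pm>m\}$.
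\end{lem}

\begin{proof}
Suppose that a nondegenerate interval $J=[m_0,m_1]\subset\{Pm>m\}$ contains no such maximum. We shall show that the corresponding phase curves sweep out infinite area in a bounded region.

\emph{Step 1: the phase curves are nested.} By Lemma \ref{exist}, each $m\in J$ is the maximum of a profile $\phi^m$ of type (III). It is unique by Lemma \ref{nested}. It depends continuously on $m$, because a limit of such profiles is neither homogeneous nor of type (II). Let $h^m$ be its limit at infinity. Define $p^m(t,u)$ on the interval $h^m(t)<u<\phi^m(t,0)$ by $p^m(t,\phi^m)=|\phi^m_x|$, and extend it continuously by zero.

Let $m<m'$. By Lemma \ref{nested}, $\phi^m(t,0)<\phi^{m'}(t,0)$ for all $t$, and $p^m\ne p^{m'}$ wherever both are positive. The number $h^{m'}(0)<m'$ is fixed by $P$, so it is less than $m_0$. By \eqref{tip} and periodicity, $h^{m'}(t)<\phi^m(t,0)$ for all $t$. Thus $p^{m'}>p^m$ just below $u=\phi^m(t,0)$, and hence wherever both are positive. This forces $h^{m'}\le h^m$. In particular the $\phi^m$ are uniformly bounded, and Lemma \ref{slope} holds for them with a single constant.

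\emph{Step 2: the area between neighboring curves.} Write $\phi=\phi^m$ and $\hat\phi=\phi^{m'}$, and let $\psi,\hat\psi$ be the negatives of their space derivatives. For $y>0$ define the $T$-periodic functions $\xi>0$ and $R>1$ by
\[
\hat\phi(t,\xi(t,y))=\phi(t,y),\qquad R(t,y)=\hat\psi(t,\xi)/\psi(t,y).
\]
Then $\xi_y=1/R$, $\hat\psi\,\xi_t=\hat\phi_t-\phi_t$ and $\hat\psi_x=R(R\psi)_y$. Equation \eqref{eq} gives
\[
R\psi\,\xi_t=-RR_y\psi-(R^2-1)\psi_y+f(t,\phi,R\psi)-f(t,\phi,\psi).
\]
By \eqref{fp}, the last difference is $O(\psi^2(R^2-1))$. Therefore
\begin{equation}\label{ratio}
-\xi_t=R_y+(\eta+O(\psi))(R-R^{-1}).
\end{equation}

Fix $N\ge3$. If $m'-m$ is small enough, uniformly in $J$, then $R-1\le1/N$ for $3\le y\le N+3$. Put $r=\bar R-1>0$ and average \eqref{ratio} in $t$. Since $R-1$ is positive, we obtain
\[
r'=-\big(2\bar\eta+O(e+N^{-1})\big)\,r\qquad\text{on }[3,N+3].
\]
Now $\bar\eta=(\overline{\log\psi})'$. By Lemma \ref{slope}, the oscillation of $\log r+2\,\overline{\log\psi}$ on this interval is bounded independently of $N,m,m'$. By \eqref{harnack}, the same is true of $\log A$, where $A(y)=\overline{(R-1)\psi^2}$. Hence
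\begin{equation}\label{area}
\int_3^{N+3}A\,dy\ge\frac NC\int_3^6A\,dy .
\end{equation}
The substitution $u=\phi(t,y)$ identifies these integrals as mean areas:
\[
\int_{y_1}^{y_2}A\,dy=\frac1T\int_0^T\!\!\int_{\phi^m(t,y_2)}^{\phi^m(t,y_1)}(p^{m'}-p^m)\,du\,dt .
\]

\emph{Step 3: summation.} Shrinking $J$ before choosing $N$, we may assume that $\phi^m(t,3)\ge\phi^{m_0}(t,4)$ and $\phi^m(t,6)\le\phi^{m_0}(t,5)$ for all $m\in J$ and all $t$. Sum \eqref{area} over consecutive points of a sufficiently fine partition of $J$. The differences $p^{m'}-p^m\ge0$ telescope, and
\[
\int_0^T\!\!\int_\R p^{m_1}\,du\,dt\ge\frac NC\int_0^T\!\!\int_{\phi^{m_0}(t,5)}^{\phi^{m_0}(t,4)}(p^{m_1}-p^{m_0})\,du\,dt .
\]
Both integrals are finite, positive and independent of $N$. Letting $N\to\infty$ gives a contradiction.
\end{proof}

Replacing $u$ by $-u$ gives profiles with \emph{minimum} $m$, and the analogue of Lemma \ref{dense} in $\{Pm<m\}$. By a \emph{test solution} we mean a profile of type (I) or (II), with a maximum or a minimum, or a homogeneous solution starting in the interior of $\{m:Pm=m\}$. The boundary of this closed set is nowhere dense. Hence the values $\phi(0,0)$ of test solutions are dense in $\R$.

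\begin{lem}\label{crofton}
For each test solution $\phi$ there is a continuous affine $\LL_\phi:\M\to\R$ with $\LL_\phi(P\mu)\le\LL_\phi(\mu)$. If equality holds and $u_0\in\operatorname{supp}\mu$, then $u(\cdot,\cdot\,;u_0)-\phi$ vanishes identically or has no multiple zero in $(T/2,2T)\times\R$.
\end{lem}

\begin{proof}
Let $U$ be the random solution with initial law $\mu$. In each case we define an expected zero number $E_\mu(t)$. It is affine in $\mu$, nonincreasing in $t$, and satisfies $E_{P\mu}(t)=E_\mu(t+T)$. We check that
\begin{itemize}
\item[$(*)$] $E_\mu(t)$ is bounded on $\M\times[T/2,T]$, and $\mu_n\to\mu$ implies $E_{\mu_n}(t)\to E_\mu(t)$ for almost every $t\in[T/2,T]$.
\end{itemize}
Then $\LL_\phi(\mu)=\int_{T/2}^TE_\mu(t)\,dt$ is continuous and does not increase under $P$. In the case of equality, $E_\mu$ is constant on $(T/2,2T)$. The last assertion then follows from Lemma \ref{density} (Lemma \ref{zero}(b) for type (II)) by passing to the support.

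\emph{Homogeneous $\phi$.} Let $h$ be a homogeneous solution independent of $U$, such that $h(0)$ has a continuous density that is compactly supported in $\{Pm=m\}$ and positive at $\phi(0,0)$. Let $\omega_t$ be the density of $h(t)$. By the area formula,
\[
E_\mu(t):=z(U(t)-h(t))=\E\big[\omega_t(U(t,0))\,|U_x(t,0)|\big].
\]
The integrand is continuous and bounded, so $(*)$ holds.

\emph{Type (II).} Choose $L$ with $|\phi|>M$ for $|x|\ge L$, and put $E_\mu(t)=\E Z_{[-L,L]}(U(t)-\phi(t))$. At $t=T/2$ the zero number is bounded on $K$, by compactness and Lemma \ref{robust}(a). For almost every $t$, the zeros are almost surely simple, so their number is continuous at $\mu$-almost every point. This gives $(*)$.

\emph{Type (I).} Let $s$ be uniform in $[0,2L]$ and independent of $U$, and put $E_\mu(t)=z(U(t)-\sigma_s\phi(t))$. Fix $t$ and let $[m_-,m_+]$ be the range of $\phi(t)$. Where $m_-<U<m_+$, define $Y(x)\in(0,L)$ by $\phi(t,Y)=U(t,x)$. Such an $x$ is a zero exactly when $s\equiv\pm Y(x)-x$ modulo $2L$. Since $|Y'-1|+|Y'+1|=2\max(1,|Y'|)$, the area formula gives
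\begin{equation}\label{kac}
E_\mu(t)=\frac1L\,\E\,G\big(U(t,0),U_x(t,0)\big)+\frac1{2L}\,\mathbb P\big(U(t,0)\in\{m_-,m_+\}\big).
\end{equation}
Here $G(u,p)=\max(1,|p|/p_\phi(u))$ for $m_-<u<m_+$ and $G=0$ otherwise, with $p_\phi(\phi)=|\phi_x|$.

The last term of \eqref{kac} counts the zeros at which $U=m_\pm$. These are almost surely multiple, because $U_x=0$ almost everywhere on a level set. So, for each $\mu$, this term vanishes for almost every $t$. For such $t$, $G$ is almost surely continuous at $(U,U_x)(t,0)$.

By Hopf's lemma, $\phi_{xx}\ne0$ at $x=0$ and $x=L$. Hence $p_\phi(u)\ge c\min(\sqrt{m_+-u},\sqrt{u-m_-})$, uniformly in $t$. Apply Lemma \ref{root} to $m_+-U$ and $U-m_-$ and use stationarity. This gives $\E G^{3/2}\le C$ on $\M\times[T/2,T]$. Thus $G$ is uniformly integrable, and $(*)$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose test solutions $\phi_i$, $i\in\N$, with $\{\phi_i(0,0)\}$ dense in $\R$, and put
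\[
\LL=\sum_i2^{-i}\big(1+\max_{\M}|\LL_{\phi_i}|\big)^{-1}\LL_{\phi_i}.
\]
This function is continuous and affine, and does not increase under $P$. Suppose $\LL(P\mu)=\LL(\mu)$, so that equality holds for every $\LL_{\phi_i}$.

Let $u$ be a solution with $u_0\in\operatorname{supp}\mu$, and let $x_*$ be a critical point of $u(T)$. Since the support is translation invariant, we may take $x_*=0$. Some sequence of the $\phi_i$ converges to an even $T$-periodic solution $\phi$ with $\phi(0,0)=u(T,0)$ and $|\phi|\le Ce^{C|x|}$. Then $u-\phi$ has a multiple zero at $(T,0)$. Lemmas \ref{robust}(b) and \ref{crofton} force $u\equiv\phi$. Thus $Pu_0=u_0$, and $u_0$ is symmetric about $x_*$.

By Poincar\'e recurrence, almost every $u_0$ is recurrent under $\sigma_1$, and then so is $u(T)$. A bounded recurrent function that is eventually monotone is constant, so $u(T)$ has at least two critical points. A function symmetric about two points is periodic. Hence almost every $u_0$ is a standing wave train.

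Conversely, a law carried by standing wave trains is fixed by $P$. Finally, if $\mu$ is non-wandering, passing to the limit in $\LL(P^{k_n}\mu_n)\le\LL(P\mu_n)$ gives $\LL(\mu)\le\LL(P\mu)$, so equality holds.
\end{proof}

Put $\|g\|_B=\limsup_{R\to\infty}\frac1{2R}\int_{-R}^R|g|\,dx$. For periodic $g$ this is the mean of $|g|$ over a period.

\begin{cor}\label{cor}
Assume \eqref{even}.
\begin{itemize}
\item[\rm(i)] For each $\epsilon>0$ there is $\delta=\delta(f,T,M,\epsilon)>0$ such that, for all $u_0\in K$, $k\ge1$ and $a\in\R$,
\[
\|\sigma_aP^ku_0-u_0\|_B\le\delta\quad\Longrightarrow\quad\|Pu_0-u_0\|_B\le\epsilon .
\]
\item[\rm(ii)] If $u_0$ is random with law in $\M$, the distance in $K$ from $P^ku_0$ to the set of standing wave trains tends to zero in probability.
\end{itemize}
\end{cor}

\begin{proof}
(i) Suppose that $u_n,k_n,a_n$ violate the claim with $\delta_n\to0$. Average the translates of the pair $(u_n,\sigma_{a_n}P^{k_n}u_n)$ over $[-R,R]$, and take a weak limit along radii that realize $\|Pu_n-u_n\|_B$. We get a stationary coupling $(U,U')$ of some $\mu_n\in\M$ and $P^{k_n}\mu_n$, with $\E|U(x)-U'(x)|\le\delta_n$. Elements of $K$ are uniformly Lipschitz, so along a subsequence both laws have the same limit $\mu$. This law is non-wandering, yet $\int|Pu_0-u_0|(0)\,d\mu\ge\epsilon$, contrary to Theorem \ref{thm2}.

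(ii) Every limit point of the laws of $P^ku_0$ is non-wandering.
\end{proof}

\section{Concluding Remarks}

\noindent{\bf Remark 1.} Neither spatial hypothesis can simply be dropped. The steady front $\tanh(x/\sqrt2)$ of $u_t=u_{xx}+u-u^3$ is non-wandering in $X$ and is not periodic. In the local topology, limit sets can contain non-equilibria even for $f=f(u)$ (Pol\'a\v cik \cite{Po}). So non-wandering laws that are not translation invariant need not be carried by fixed points.

\medskip
\noindent{\bf Remark 2.} In Theorem \ref{thm2}, ``non-wandering'' cannot be weakened to ``chain recurrent''. For $f=u-u^3$, a chain can follow the orbit of $\delta_{1/2}$ to $\delta_1$, move along the segment of fixed laws from $\delta_1$ to $\delta_0$, and follow the backward part of the same orbit up to $\delta_{1/2}$.

\medskip
\noindent{\bf Remark 3.} For $f=f(u)$, a Lyapunov function on $\M$ comes from the mean energy, as in \cite{GS}. For autonomous symmetric equations on the circle, a Lagrangian was constructed by Fiedler, Grotta-Ragazzo and Rocha \cite{FGR}. The new content of Theorem \ref{thm2} is the time-periodic case, to which these constructions do not apply. Formula \eqref{kac} is an analogue of Crofton's formula, which obtains a length by averaging intersection numbers. The symmetry enters quantitatively through \eqref{fp}, which makes the area distortion in Lemma \ref{dense} integrable. No hyperbolicity of the homogeneous periodic solutions is needed.

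\medskip
\noindent{\bf Remark 4.} Two questions in the norm of $X$ remain open. Under \eqref{even}, is every non-wandering point, spatially recurrent or not, fixed by $P$? If the returning orbits stay in $K$, Corollary \ref{cor}(i) gives only $\|Pu_0-u_0\|_B=0$. Without \eqref{even}, does Theorem \ref{thm1} extend to points that recur under translations with positive density, but not uniformly?

\section*{Appendix}

We show that Theorem \ref{thm2} and Corollary \ref{cor}(i) fail without \eqref{even}, and that the norm in Theorem \ref{thm1} cannot be replaced by $\|\cdot\|_B$. Let
\[
f(u,p)=g(u)-\kappa\zeta(p),\qquad g=q(1-q'),\qquad q(u)=u^2(1-u^2),
\]
where $\zeta(p)=e^{1/p}$ for $p<0$ and $\zeta(p)=0$ for $p\ge0$. Then $g$ vanishes at $0$ and $\pm1$, $g>0$ on $(0,1)$, and $ug(u)<0$ for $|u|>1$. Also $g(u_*)<0$ for $u_*=-0.95$. In particular the constant $\frac12$ is not a wave train: its solution increases to $1$.

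\begin{thmA}
Let $\kappa$ be sufficiently large and let $T>0$. There are $M,C$ with the following property. For every large $\ell$ there are an $\ell$-periodic $u_\ell\in K$, equal to $\frac12$ outside an interval of length $C$ in each period, and an integer $k_\ell\ge\ell$, such that
\[
\|P^{k_\ell}u_\ell-\tfrac12\|\le1/\ell .
\]
Hence the law $\delta_{1/2}$ is non-wandering.
\end{thmA}

\begin{proof}
\emph{Step 1: a persistent defect.} Choose $\epsilon>0$ with $2\epsilon+g(u_*)<0$. Put $W(\xi)=u_*+\epsilon\xi^2$, and define $\xi_0>0$ by $W(\xi_0)=1$. The function $W(x+c_0t)$ is a supersolution on $|x+c_0t|\le\xi_0$ provided
\[
2c_0\epsilon\xi+\kappa\zeta(2\epsilon\xi)>2\epsilon+g(W(\xi))\qquad(|\xi|\le\xi_0).
\]
For large $c_0$ this holds on $[0,\xi_0]$, and so for small negative $\xi$ and every $\kappa\ge0$. For large $\kappa$ it holds on the rest of the interval.

Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le\frac32$ and $\chi=\frac32$ on $[-\xi_0,\xi_0]$. Fix $\ell$ larger than the diameter of its support. For $\theta\in[0,1]$, let $u^\theta$ be the solution with data $\frac12-\theta\sum_{j\in\Z}\sigma_{j\ell}\chi$. These solutions stay in $[-1,1]$, where $f$ is bounded. So they are bounded in $X$ by a constant $M$ independent of $\theta$ and $\ell$.

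By comparison, $u^1(t,-c_0t)\le u_*$ for all $t$. Hence the set of $\theta$ for which $u^\theta$ becomes everywhere positive, and then tends to $1$, is an interval $[0,\theta_*)$ with $0<\theta_*\le1$.

\emph{Step 2: $u^{\theta_*}$ tends to $0$.} Its orbit is precompact in $X$. By Theorem \ref{thm1}(ii), any limit point $\phi$ solves $\phi''+c\phi'+f(\phi,\phi')=0$ for some $c$. It is not everywhere positive, by the definition of $\theta_*$. It is not everywhere negative, since some $u^\theta$ with $\theta<\theta_*$ would then become and remain negative.

Suppose $\phi\not\equiv0$. By uniqueness for the ordinary differential equation, $|\phi|<1$ and the zeros of $\phi$ are simple. Thus $\phi$ has a maximal arc with $\phi'>0$, running from some $u_-\in(-1,0)$ to some $u_+\in(0,1)$. On this arc $p=\phi'$ is a function of $u$, and $p_u=-c-g/p$. The difference $p-q$ is positive at $0$ and negative near $u_\pm$. At each of its zeros, its derivative is $-c-1$. The zeros nearest to $0$ on the two sides give $-c-1\ge0$ and $-c-1\le0$. So $c=-1$. But then $q$ solves the same equation as $p$, and $p=q$ on $(0,u_+)$. This contradicts $p(0)>0$.

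\emph{Step 3: the return.} There is $\delta\in(0,\frac12)$ such that every $\ell$-periodic solution with $|u|\le\delta$ for all $t\le0$ is homogeneous. Indeed, $u_x=O(\delta)$ and $g'(0)=\zeta'(0)=0$, so the coefficients in \eqref{psi} are small. Poincar\'e's inequality then makes the $L^2$ norm of $u_x$ over a period decay exponentially. Since this norm is bounded for $t\le0$, it vanishes.

For $0<\theta<\theta_*$, let $\tau(\theta)$ be the time at which $\min u^\theta=\frac12$. The minimum increases strictly once it is positive. So $\tau$ is well defined and continuous, and $\tau\to\infty$ as $\theta\uparrow\theta_*$. Choose $\theta_n\uparrow\theta_*$ with $\tau(\theta_n)\in T\N$.

By Step 2 there are times $s_n$ with $u^{\theta_n}(s_n)\to0$. Let $s_n'$ be the first later time at which $\sup|u^{\theta_n}|=\delta$. Then $s_n'-s_n\to\infty$. Along a subsequence, $u^{\theta_n}(s_n'+\cdot)$ therefore converges to a homogeneous solution $h$ with $h(0)=\pm\delta$. The value $-\delta$ is impossible, because $u^{\theta_n}(t)\to1$ as $t\to\infty$. So $h$ increases through $\frac12$ at some time $t_*$. It follows that $\tau(\theta_n)-s_n'\to t_*$ and $u^{\theta_n}(\tau(\theta_n))\to\frac12$ in $X$.

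Take $u_\ell=u^{\theta_n}(0)$ and $k_\ell=\tau(\theta_n)/T$ with $n$ large. If $\mu_\ell$ is the uniform law on the translates of $u_\ell$, then both $\mu_\ell$ and $P^{k_\ell}\mu_\ell$ tend to $\delta_{1/2}$ as $\ell\to\infty$.
\end{proof}

\end{document}
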